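\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Inf}{I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
For every prime $p$ and infinitely many powers $n$ of $p$, there are
$n^{(\log\log n)^{1-o(1)}}$ non-isomorphic groups of order $n$ that cannot be
told apart by counting the proper subgroups and the proper quotients of each
isomorphism type. No such family has more than $n^{O(\log\log n)}$ members.
If only subgroups are counted, the largest family has size
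$n^{\Theta(\sqrt{\log_p n})}$. We also show that subgroups with $\log_2 n-6$
generators do not suffice to identify the $2$-groups of order $n$.
\end{abstract}

\title[Families of $p$-groups whose profiles agree]{The largest families of
$p$-groups whose profiles agree have size $n^{(\log\log n)^{1+o(1)}}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Groups of order $n$ can be tested for isomorphism in time $n^{O(\log n)}$ by
trying all images of a generating set, and groups of prime power order are
regarded as the hard case. Gowers \cite{Gowers} asked if one can do better by
counting small subgroups. The \emph{$k$-profile} of $G$ records, for each
$k$-generated group $J$, the number of subgroups of $G$ isomorphic to $J$.
Glauberman and Grabowski \cite{GG} showed that it does not determine the groups
of order at most $n$ when $k\leq\sqrt{2\log_3 n}-5/2$. Further examples with
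$k=\Theta(\sqrt{\log n})$ are due to Brachter and Schweitzer \cite{BS}.

Wilson \cite{Wilson} showed that even counting all proper subgroups and
quotients is not enough. The \emph{subgroup profile} of $G$ records the number
of proper subgroups of each isomorphism type. The \emph{quotient profile}
records the number of normal subgroups $K\neq 1$ with $G/K$ of each type. For
primes $p>2$ and $e>3$, Wilson found $p^{e-3}/e$ non-isomorphic groups of order
$n=p^{2e+2}$ on which both profiles agree. That is $n^{1/2-o(1)}$ groups, and we
know of no asymptotically larger family. The larger families of Lewis and Wilson
\cite{LW} concern other invariants, such as character tables. Recently Eick and
Schanze \cite{ES} studied a refinement of the two profiles. Among the groups of
order dividing $2^9$, at most four share their invariant.

How large can such a family be? Let $N_{sq}(p,\ell)$ be the largest number of
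non-isomorphic groups of order $p^\ell$ with one subgroup profile and one
quotient profile. We prove that it is not polynomially bounded in $p^\ell$, and
we find its maximal order of growth.

\begin{thm}\label{thm:main}
There are absolute constants $a,b>0$ such that, for every prime $p$ and
$n=p^{\ell}$:
\begin{enumerate}[(a)]
\item $N_{sq}(p,\ell)\geq n^{a\log\ell/(\log\log\ell)^3}$ for infinitely many $\ell$;
\item $N_{sq}(p,\ell)\leq n^{b\log \ell}$ for all $\ell\geq 2$.
\end{enumerate}
\end{thm}

\subsection{Further bounds}
If quotients are ignored the answer is much larger, and we determine it up to a
constant in the exponent. Let $N_s(p,\ell)$ be the largest number of
non-isomorphic groups of order $p^\ell$ with one subgroup profile. Write $d(G)$
for the least number of generators of $G$.

\begin{thm}\label{thm:sub}
As $\ell\to\infty$ we have $N_s(p,\ell)=p^{\Theta(\ell^{3/2})}$, uniformly in
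$p$. Moreover, at most $n^{O(\min\{d,\,\ell/d\})}$ groups $G$ of order
$n=p^\ell$ with $d(G)=d$ share a subgroup profile.
\end{thm}

Wilson's groups have $d(G)=\ell-2$. By Theorem~\ref{thm:sub}, any family with
$d(G)=\Omega(\ell)$ has polynomial size, so the groups of
Theorem~\ref{thm:main}(a) must be of a different kind.

Wilson's groups also show that Gowers' $k$ must be about $\log_3 n$ or more. The
base $3$ arises because $p$ is odd. A small change to his groups removes that
restriction.

\begin{thm}\label{thm:threshold}
For every prime $p$ and every $\ell\geq 20$ there are non-isomorphic groups of
order $p^\ell$ with equal $(\ell-6)$-profiles. Hence the least $k$ for which the
$k$-profile determines all groups of order at most $n$ is $\log_2 n-O(1)$.
\end{thm}

We do not remove the factor $(\log\log\ell)^3$ between the exponents in
Theorem~\ref{thm:main}. Nor do we claim that the groups in part (a) share their
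character tables, as Wilson's do, or the finer invariant of \cite{ES}.

Sections~\ref{sec:criterion}--\ref{sec:iso} construct the large families.
Sections~\ref{sec:forms} and \ref{sec:count} give the upper bounds, and do not
depend on the construction.

\subsection*{Preliminaries}
We write $[x,y]=xyx^{-1}y^{-1}$, and longer group commutators are left-normed.
For a finite $p$-group $G$, the Frattini subgroup is $\Phi(G)=G'G^p$, and
$\soc G$ is the group of central elements of order dividing $p$. Implied
constants are absolute.

The lower $p$-central series is $\Gamma_1=G$,
$\Gamma_{j+1}=[\Gamma_j,G]\Gamma_j^p$. Commutation induces bilinear maps between
its factors, and $p$-th powers induce linear maps
$\Gamma_j/\Gamma_{j+1}\to\Gamma_{j+1}/\Gamma_{j+2}$ for $j\geq2$. If
$x_1,\dots,x_d$ generate $G$, then $\Gamma_j/\Gamma_{j+1}$ is spanned by the
elements
\begin{equation}\label{eq:words}
 [x_{a_1},\dots,x_{a_k}]^{p^{j-k}},\qquad 1\leq k\leq j;
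\end{equation}
see \cite[Ch.~VIII]{HB}.

\section{A criterion for equal profiles}\label{sec:criterion}
Let $P$ be a finite $p$-group and let $A\leq\Phi(P)$ be an elementary abelian
normal subgroup. The group $P$ acts on the functions $\phi:P\to\F_p$ by
$(g\phi)(x)=\phi(xg)$. A functional $\lambda\in A^*$ defines a homomorphism
$h_\lambda$ of $P$-modules from $A$ to these functions:
\[
 h_\lambda(r)(x)=\lambda(xrx^{-1}).
\]
Let $R_\lambda$ be its kernel and $B_\lambda$ its image, and put
$G_\lambda=P/R_\lambda$.

\begin{thm}\label{thm:criterion}
Let $\lambda\in A^*$ not be $P$-invariant, and let $\Xi\leq A^*$ consist of
$P$-invariant functionals. Assume the following.
\begin{enumerate}[(i)]
\item For each $g\in P-A$ there is an $x\in P$ such that $[x,g]\notin A$ or
$h_\lambda([x,g])$ is not constant.
\item For each $\xi\in\Xi$ and each maximal subgroup $M$ of $P$ there is a map
$\delta:M\to B_\lambda$ with $\delta(gg')=\delta(g)+g\delta(g')$, such that
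$\delta(r)$ is the constant $\xi(r)$ for all $r\in A$.
\end{enumerate}
Then the groups $G_{\lambda+\xi}$, $\xi\in\Xi$, have the same order, the same
subgroup profile and the same quotient profile.
\end{thm}

\begin{lemma}\label{lem:local}
Let two finite $p$-groups have the same Frattini quotient $V$. Suppose that for
each hyperplane $U<V$ there is an isomorphism between the two preimages of $U$
that induces the identity on $U$. Then the subgroup profiles agree.
\end{lemma}
\begin{proof}
The image of a proper subgroup is a proper subspace $S<V$. For each $S$ choose a
hyperplane $U\geq S$. The isomorphism for $U$ matches the subgroups with image
$S$ in the two groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A nonzero $P$-module has a nonzero fixed vector, and the fixed functions are the
constants. So each $B_{\lambda+\xi}$ contains the constants. Since
$h_{\lambda+\xi}(r)=h_\lambda(r)+\xi(r)$, we get $B_{\lambda+\xi}=B_\lambda$,
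and the orders agree.

The subgroup $C=\{r\in A: h_{\lambda+\xi}(r)\text{ is constant}\}$ does not
depend on $\xi$. By (i), the center of $G_{\lambda+\xi}$ is $C/R_{\lambda+\xi}$,
which has order $p$. Every nontrivial normal subgroup contains it. So the proper
quotients of $G_{\lambda+\xi}$ are the quotients of $P/C$.

Identify $B_\lambda$ with $A/R_\lambda$ and take $\delta$ from (ii). Then
$g\mapsto\delta(g)\cdot gR_\lambda$ is a homomorphism $M\to M/R_\lambda$. It is
the natural map modulo $A$, and on $A$ it is $h_{\lambda+\xi}$. Hence it induces
an isomorphism $M/R_{\lambda+\xi}\to M/R_\lambda$ to which
Lemma~\ref{lem:local} applies.
\end{proof}

\section{Making $p$-groups with functionals}\label{sec:making}
Let $T=\bigoplus_m T_m$ be the free associative $\F_p$-algebra on
$X_1,\dots,X_d$. Let $V=T_1$, and let $L=\bigoplus_m L_m$ be the Lie algebra
generated by $V$. Write $u\mapsto\ad_u$ for the action of $T$ on $L$ that extends
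$\ad_{X_i}r=[X_i,r]$.

We use these facts from \cite{Reutenauer}. The algebra $T$ is the enveloping
algebra of $L$. The Lyndon words index a basis of $L$, and the lexicographically
least word in a nonzero element of $L_m$ is a Lyndon word. Reversal of words acts
on $L_m$ by a sign.

\begin{lemma}\label{lem:Lie}
\begin{enumerate}[(a)]
\item If $0\neq r\in L_c$ and $0\neq u\in T_m$ with $m<c$, then $\ad_ur\neq0$.
\item If $U<V$ is a hyperplane, then $L_c\cap T_{c-1}U\subseteq U^{\otimes c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathfrak a$ be the ideal of $T$ generated by $L_{\geq c}$. Then
$T/\mathfrak a$ is the enveloping algebra of $L/L_{\geq c}$, so it is a domain,
and it agrees with $T$ in degrees below $c$. Write each $y$ with no constant term
as $\sum_i(\partial_iy)X_i$. For $y\in L_{\geq c}$ we have
$\partial_i[X_j,y]\equiv X_j\partial_iy \pmod{\mathfrak a}$. Hence
$\partial_i(\ad_ur)\equiv u\,\partial_ir$, which is nonzero in $T/\mathfrak a$
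for some $i$.

(b) Use as letters a vector $v\notin U$ and a basis of $U$, with $v$ least. A
Lyndon word that contains $v$ begins with $v$. So a nonzero element of $L_c$ that
is homogeneous of positive degree in $v$ has a word beginning with $v$. By
reversal it has a word ending with $v$, and so it is not in $T_{c-1}U$.
\end{proof}

\subsection{Parameters.}
Let $d$ be large. Choose a prime $c\neq p$ with
$500\,d\ln d\leq c\leq 2000\,d\ln d$, and put
\[
 \gamma=c/d,\quad s=\lceil 5\gamma/4\rceil,\quad
 \mathcal J=\{j:|j-\gamma|\leq10\sqrt\gamma\},\quad
 j_\pm=\lfloor\gamma\pm21\sqrt\gamma\rfloor .
\]
The \emph{weight} of a word is its degree in $X_1$. Let $T_{m,j}$ and $L_{m,j}$
be the parts of degree $m$ and weight $j$. Counting Lyndon words gives
$\dim L_{m,j}\leq\frac1m\dim T_{m,j}$, with equality if $m=c$ and $0<j<c$.

The numbers $d^{-m}\dim T_{m,j}$ form the binomial distribution with parameters
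$m$ and $1/d$. For $c-2\leq m\leq c+1$, the bounds of Chernoff and Chebyshev and
Stirling's formula give, in that order,
\begin{equation}\label{eq:tails}
 \sum_{j\geq s-1}\dim T_{m,j}\leq d^{m-6},\quad
 \sum_{j\notin\mathcal J}\dim T_{m,j}\leq\frac{d^m}{50},\quad
 \dim T_{m,j_\pm}\geq\frac{\varepsilon d^m}{\sqrt\gamma},
\end{equation}
with $\varepsilon>0$ absolute. Since $2s/\gamma\to5/2$, which is less than
Euler's number, Stirling's formula also gives
\begin{equation}\label{eq:heavy}
 \frac{\dim L_{c,2s}}{(d-1)^{c-1}}=\frac{d-1}{c}\binom{c}{2s}(d-1)^{-2s}
 =(1+o(1))\frac{\gamma^{2s-1}}{(2s)!}\geq2 .
\end{equation}

\subsection{The ambient group.}
Embed the free group $F$ on $x_1,\dots,x_d$ in the completion of $T$ by
$x_i\mapsto1+X_i$. Let $D_m$ consist of the $g\in F$ for which $g-1$ has no terms
of degree below $m$. For $g\in D_m$ let $\bar g\in T_m$ be the term of degree
$m$.

By the theorems of Jennings and Lazard \cite{Lazard}, $g\mapsto\bar g$ identifies
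$D_m/D_{m+1}$ with the degree $m$ part of the restricted Lie algebra generated by
$V$, and takes commutators to brackets. That part contains $L_m$ with codimension
at most $d^{m/2}$, and it equals $L_m$ if $p\nmid m$. In particular
$D_c/D_{c+1}=L_c$, and
\begin{equation}\label{eq:index}
 \log_p|F:D_c|=O(d^{c-2}/\gamma),\qquad \log_p|F:D_{c-1}|=O(d^{c-2}/c).
\end{equation}

From now on we work in $P=F/D_{2c}$ and keep the names $D_m$ for the images. Put
$A=D_c$ and $\Xi=(A/D_{c+1})^*=L_c^*$. The map $r\mapsto r-1$ is additive on $A$
modulo degree $2c$. So $A$ is elementary abelian, and any functional on $T_m$
with $m<2c$ defines a functional on $A$.

Let $I$ be the augmentation ideal of $\F_pP$, so that $I^m/I^{m+1}=T_m$ for
$m<2c$. Extend functions on $P$ linearly to $\F_pP$, and let $\cP_m$ be the space
of those that vanish on $I^{m+1}$. Then $\cP_m/\cP_{m-1}=T_m^*$, and $x_i-1$ maps
$\cP_m$ into $\cP_{m-1}$. If $a\in I^m$ has image $u\in T_m$ and $r\in A$, then
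the module product $a\cdot r$ lies in $D_{c+m}$, and for $m<c$ its term of degree
$c+m$ is $\ad_u\bar r$.

\subsection{Choosing the functional.}
Let $W\leq T_{2c-2}$ be spanned by the words whose weight is within
$20\sqrt\gamma+1$ of $2\gamma$.

\begin{prop}\label{prop:lambda}
There is a $\mu\in T_{2c-1}^*$ vanishing on all words of weight less than $2s$,
and a $\nu\in T_{2c-2}^*$ vanishing on $W$, such that $\lambda=\mu+\nu$ and $\Xi$
satisfy the hypotheses of Theorem~\ref{thm:criterion}. Moreover
$d^{c-2}\leq\log_p|G_\lambda|\leq2d^{c-2}$.
\end{prop}
\begin{proof}
Write $h=h_\lambda$ and $B=B_\lambda$. For any choice of $\mu$ and $\nu$ we have
$B\leq\cP_{c-1}$, and the image of $B$ in $T_{c-1}^*$ is
\[
 B_{\rm top}=\{u\mapsto\mu(\ad_ur): r\in L_c\}.
\]
The pairing $\mu(\ad_ur)$ vanishes when $u$ and $r$ both have weight less than
$s$. So $\dim B_{\rm top}\leq d^{c-5}$ by \eqref{eq:tails}.

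\smallskip\noindent\emph{Choice of $\mu$.}
Take $\mu$ uniformly at random, subject to the stated condition. Let $U<V$ be a
hyperplane and $0\neq u\in U^{\otimes(c-1)}$. By Lemma~\ref{lem:Lie}(a), $\ad_u$
embeds $L_{c,2s}$ in the span of the words of weight at least $2s$. By
\eqref{eq:heavy}, $\mu$ vanishes on this image with probability at most
$p^{-2(d-1)^{c-1}}$. There are at most $p^{d+(d-1)^{c-1}}$ pairs $(U,u)$. So we
can fix $\mu$ such that
\begin{equation}\label{eq:top}
 B_{\rm top}^\perp\cap U^{\otimes(c-1)}=0\quad\text{for every hyperplane }U<V.
\end{equation}
The subgroup $K=h^{-1}(\cP_{c-2})$ depends only on $\mu$. It contains $D_{c+1}$,
and $\log_p|A:K|\leq d^{c-5}$.

\smallskip\noindent\emph{Choice of $\nu$.}
Take $\nu$ uniformly at random among the functionals vanishing on $W$. If
$a\in I^{c-2}$ has image $u\in T_{c-2}$, then for $r\in A$
\begin{equation}\label{eq:affine}
 h(r)(a)=\nu(\ad_u\bar r)+\mu(a\cdot r).
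\end{equation}
For every $i$, at least one of $i+j_-$ and $i+j_+$ is not a weight occurring in
$W$. Applying Lemma~\ref{lem:Lie}(a) to one nonzero weight component of $u$, or
of $r$, gives two facts.
\begin{itemize}
\item If $0\neq u\in T_{c-2}$, then $r\mapsto\ad_ur+W$ is injective on
$L_{c,j_-}$ or on $L_{c,j_+}$.
\item If $0\neq r\in L_c$, then $u\mapsto\ad_ur+W$ is injective on $T_{c-2,j_-}$
or on $T_{c-2,j_+}$.
\end{itemize}

Fix $u\neq0$ and a lift $a$. By the first fact and \eqref{eq:tails}, the
requirement that \eqref{eq:affine} vanish for all $r\in K$ puts at least
$\varepsilon d^c/(c\sqrt\gamma)-d^{c-5}\geq2d^{c-2}$ independent affine conditions
on $\nu$. There are fewer than $p^{d^{c-2}}$ choices of $u$. So with probability
$1-o(1)$, $h(K)$ maps onto $T_{c-2}^*$. The operators $x_i-1$ delete last letters
from leading terms, so $h(K)$ then maps onto each lower factor too. Thus
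\begin{equation}\label{eq:full}
 \cP_{c-2}\leq B .
\end{equation}

Call $g\in D_{c-1}-A$ \emph{bad} if $h([x_i,g])\in\cP_{c-3}$ for all $i$. For
$k\in K$ we have $h([x_i,gk])=h([x_i,g])+g(x_i-1)h(k)$, so being bad depends only
on $gK$. The center of $T$ is $\F_p$, so $[X_i,\bar g]$ is a nonzero element of
$L_c$ for some $i$. If $g$ is bad, then \eqref{eq:affine} vanishes at
$r=[x_i,g]$ for all $a\in I^{c-2}$. By the second fact this has probability at
most $p^{-\varepsilon d^{c-2}/\sqrt\gamma}$. By \eqref{eq:index} there are only
$p^{O(d^{c-2}/\gamma)}$ cosets $gK$. So we can fix $\nu$ such that
\eqref{eq:full} holds and no $g$ is bad.

\smallskip\noindent\emph{The hypotheses.}
By \eqref{eq:full}, $\lambda$ is not invariant. The order of $G_\lambda$ is
$|P:A|\,|B|$, which lies in the stated range by \eqref{eq:index} and
\eqref{eq:full}. If $g\notin D_{c-1}$ then some $[x_i,g]\notin A$, again because
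the center of $T$ is $\F_p$. As no element is bad, (i) holds.

For (ii), let $M$ be the preimage of a hyperplane $U<V$ and let $\xi\in L_c^*$. By
Lemma~\ref{lem:Lie}(b) and \eqref{eq:top}, $L_c\cap B_{\rm top}^\perp U=0$. So
$\xi$ extends to a functional $\phi$ on $T_c$ that vanishes on
$B_{\rm top}^\perp U$. View $\phi$ as a function on $P$ and put
$\delta(g)=g\phi-\phi$. This satisfies the required identity, and
$\delta(g)(x)=\phi(x(g-1))$. For $r\in A$ this is the constant $\xi(r)$.

Finally let $g\in M$ have image $v\in U$. Then $\delta(g)\in\cP_{c-1}$, and its
image in $T_{c-1}^*$ is $u\mapsto\phi(uv)$, which lies in $B_{\rm top}$. By
\eqref{eq:full}, $\delta(g)\in B$.
\end{proof}

\section{Isomorphisms between the groups $G_{\lambda+\xi}$}\label{sec:iso}
Keep $\lambda$ from Proposition~\ref{prop:lambda}. The conditions on weights were
imposed to keep the orbits of $\Aut(P)$ small.

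\begin{prop}\label{prop:classes}
The groups $G_{\lambda+\xi}$, $\xi\in\Xi$, fall into at least $p^{d^c/(2c)}$
isomorphism classes.
\end{prop}

\begin{lemma}\label{lem:orbit}
For $\xi\in\Xi$, the $\Aut(P)$-orbit of $\lambda+\xi$ in $A^*$ has at most
$p^{(1/25+o(1))d^c/c}$ elements.
\end{lemma}
\begin{proof}
The automorphisms $\theta:x_i\mapsto\theta_ix_i$ with all $\theta_i\in D_{c-1}$
form a subgroup of index at most $|P:D_{c-1}|^d=p^{o(d^c/c)}$. It suffices to
bound the orbit under this subgroup.

Such a $\theta$ substitutes $X_i+\Theta_i$ for $X_i$, where
$\Theta_i=(\theta_i-1)(1+X_i)$ has no terms of degree below $c-1$. Let
$\partial_\theta$ be the derivation $X_i\mapsto\Theta_i$, and let $r\in A$. The
terms of $\theta(r)$ with two or more factors $\Theta_i$ have degree at least
$3c-4\geq2c$. Hence
\[
 (\lambda+\xi)(\theta(r))-(\lambda+\xi)(r)=(\mu+\nu)(\partial_\theta(r-1)).
\]
The right side is a bilinear pairing of $(\theta_i)\in(D_{c-1}/D_{c+1})^d$ with
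$r\in D_c/D_{c+2}$. The orbit has size $p^\rho$, where $\rho$ is the rank of this
pairing.

For $m\in\{c-1,c\}$, let $Y_m\leq D_m/D_{m+2}$ be spanned by two kinds of
commutators in the $x_i$: those of length $m$ whose number of entries $x_1$ lies
in $\mathcal J$, and those of length $m+1$ with at most $s-2$ entries $x_1$. By
\eqref{eq:tails}, $Y_m$ has codimension at most $(1/50+o(1))d^m/m$.

If $g$ is a commutator in the generators, every word of $g-1$ contains each $X_i$
at least as often as $x_i$ is an entry of $g$. So for $g\in Y_m$, the words of
$g-1$ of degree $m$ have weight in $\mathcal J$, and those of degree $m+1$ have
weight at most $s-2$. If $\theta_i\in Y_{c-1}$, the same is true of $\Theta_i$
with $m=c-1$.

Suppose that all $\theta_i\in Y_{c-1}$ and that $r\in Y_c$. Then the part of
$\partial_\theta(r-1)$ of degree $2c-2$ lies in $W$, and its words of degree
$2c-1$ have weight less than $2s$. So the pairing vanishes on
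$Y_{c-1}^d\times Y_c$. Therefore
$\rho\leq d\operatorname{codim}Y_{c-1}+\operatorname{codim}Y_c
\leq(1/25+o(1))d^c/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
The subgroup $D_{2c}$ is fully invariant in $F$, and $A\leq\Phi(P)$. So an
isomorphism $G_{\lambda+\xi'}\to G_{\lambda+\xi}$ lifts to some
$\alpha\in\Aut(P)$, and then $R_{\lambda+\xi'}=R_{(\lambda+\xi)\circ\alpha}$. For
fixed $\xi$, Lemma~\ref{lem:orbit} bounds the number of subgroups $R$ that arise
in this way. Each of them equals $R_{\lambda+\xi'}$ for at most
$|A:R|\leq p^{2d^{c-2}}$ values of $\xi'$, because $\lambda+\xi'$ must vanish on
$R$. Thus an isomorphism class accounts for at most $p^{(1/25+o(1))d^c/c}$
elements of $\Xi$. Since $\dim\Xi=(d^c-d)/c$, the claim follows.
\end{proof}

\section{Multilinear forms of small size}\label{sec:forms}
For the upper bound we need to know that a commutator of great length is
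controlled by its values on few generators. This is a statement of linear algebra.

Let $V$ be a finite $\F_p$-space and $f$ a $k$-linear form on $V$. For
$0\leq t\leq k$ let $\mathsf M_t(f)$ be the induced bilinear form on
$V^{\otimes t}\times V^{\otimes(k-t)}$. The \emph{size} of $f$ is
$\|f\|=\sum_t\operatorname{rank}\mathsf M_t(f)$. This is Nisan's measure for
noncommutative branching programs \cite{Nisan}. It does not increase if we
restrict $f$ to a subspace, or contract its first or last arguments with a fixed
tensor.

Let $S_s$ be the span of $s$ independent uniformly random vectors of $V$. The
first lemma is a variant of Rossman's threshold theorem for subspaces
\cite{Rossman}.

\begin{lemma}\label{lem:sharp}
Let $\mathcal D$ be a family of subspaces of $V$ that is closed under taking
subspaces, and put $\alpha(s)=\Pr[S_s\in\mathcal D]$. Then
$\alpha(s)(1-\alpha(s-u))\leq p^{-u}$ for $0\leq u\leq s$.
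\end{lemma}
\begin{proof}
Let $\phi$ be the indicator on $V^s$ of the event $S_s\in\mathcal D$. Let $\psi$
be its conditional expectation given the first $s-u$ vectors. The Fourier
expansion of $\psi$ keeps those terms of $\phi$ whose index in $(V^*)^s$ ends in
$u$ zeros. The Fourier coefficients of $\phi$ are constant on
${\rm GL}_s(p)$-orbits, and such indices make up at most a fraction $p^{-u}$ of
each nonzero orbit. So $\Var\psi\leq p^{-u}\Var\phi\leq p^{-u}\alpha(s)$. On the
other hand $\psi=0$ with probability at least $1-\alpha(s-u)$, so
$\Var\psi\geq(1-\alpha(s-u))\alpha(s)^2$.
\end{proof}

\begin{lemma}\label{lem:hit}
If $f\neq0$ vanishes on $S_s$ with probability at least $9/10$, then
$\|f\|\geq2^{\lfloor s/16\rfloor}$.
\end{lemma}
\begin{proof}
We use induction on $s$, and may assume $s\geq16$. Say that a subspace $S$
\emph{kills the $t$-prefix} if $f$ vanishes on $S^t\times V^{k-t}$. Let
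$\alpha_t(s)$ be the probability that $S_s$ does so. As $\alpha_0(s)=0$ and
$\alpha_k(s)\geq9/10$, there is a $t$ with
$\alpha_t(s)<1/10\leq\alpha_{t+1}(s)$.

If $S_{s-5}$ does not kill the $t$-prefix, then $S_s$ can kill the $(t+1)$-prefix
only if the five new vectors lie in the kernel of a certain nonzero linear form.
Hence $\alpha_t(s-5)\geq1/10-1/32>1/16$. Lemma~\ref{lem:sharp} with $u=11$ gives
$\alpha_t(s-16)\geq1-2^{-7}$. In the same way we obtain a length $t'$ for
suffixes.

Draw $S=S_s$, and then draw $s-16$ random vectors from $S$. Their span is a
mixture of the $S_r$ with $r\leq s-16$, so it kills the $t$-prefix with
probability at least $1-2^{-7}$. By Markov's inequality, each of the following
five properties of $S$ fails with probability at most $1/10$.
\begin{itemize}
\item The form $f$ vanishes on $S$.
\item $S$ does not kill the $t$-prefix; and likewise for the $t'$-suffix.
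\item The span of $s-16$ random vectors of $S$ kills the $t$-prefix with
probability at least $9/10$; and likewise for the $t'$-suffix.
\end{itemize}
Fix an $S$ with all five. Fixing the last $k-t$ arguments of $f$ suitably gives a
nonzero $t$-linear form $g$ on $S$. Fixing the first $k-t'$ arguments gives a
nonzero $t'$-linear form $g'$ on $S$. By induction both have size at least
$2^{\lfloor s/16\rfloor-1}$.

Each $\mathsf M_j(f)$ vanishes on $S^{\otimes j}\times S^{\otimes(k-j)}$. So its
rank is at least the sum of its ranks on $S^{\otimes j}\times V^{\otimes(k-j)}$
and on $V^{\otimes j}\times S^{\otimes(k-j)}$. Summed over $j$, the first of these
ranks give at least $\|g\|$ and the second at least $\|g'\|$. Hence
$\|f\|\geq\|g\|+\|g'\|$.
\end{proof}

Now fix integers $w\geq2$ and $m\geq8(\log_2w+1)$, and suppose that
$d=\dim V\geq5m$. Given a basis $v_1,\dots,v_d$, call the letters
$v_1,\dots,v_m$ \emph{active}. A word in the basis is \emph{$\kappa$-sparse} if it
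contains at most $\kappa$ distinct active letters. The next lemma is in the spirit
of rank concentration \cite{ASS}, and its proof uses a set-pair argument like that
of Bollob\'as \cite{Bollobas}.

\begin{lemma}\label{lem:sparse}
Let $\mathcal W$ be a space of $k$-linear forms on $V$, each of size at most $w$,
with $\dim\mathcal W\leq w$. For a uniformly random basis, the probability that
some nonzero $f\in\mathcal W$ vanishes on all $\kappa$-sparse words is at most
$20w2^{-\kappa}$.
\end{lemma}
\begin{proof}
Given such an $f$, choose a word on which it is nonzero and whose set $E$ of
active letters is minimal. Then $a=|E|>\kappa$. Let $S$ be the span of $E$ and the
inactive letters. The form $f|_S$ is nonzero, but it vanishes on the $a$
hyperplanes of $S$ obtained by omitting a letter of $E$.

For a fixed set of indices $E$, and given $S$, these hyperplanes are the kernels
of a uniformly random linearly independent $a$-tuple in $S^*$. So fix $S$ with
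$\dim S\geq4m$. Let $\pi$ be the probability that some nonzero element of
$\mathcal W|_S$ vanishes on each of $a$ such hyperplanes.

Draw $y_1,\dots,y_{2m}\in S^*$ uniformly and independently. Let $\sigma$ be an
$a$-subset of the indices. With probability at least $\pi/2$ there is a nonzero
$f_\sigma\in\mathcal W|_S$ that vanishes on $\ker y_i$ for each $i\in\sigma$.
Choose it as a function of $(y_i)_{i\in\sigma}$. The subspace
$Q_\sigma=\bigcap_{i\notin\sigma}\ker y_i$ is independent of $f_\sigma$. It has
dimension at least $2m$ and is uniformly random given its dimension. As
$2^{\lfloor2m/16\rfloor}>w$, Lemma~\ref{lem:hit} shows that $f_\sigma$ is nonzero
on $Q_\sigma$ with probability at least $1/10$.

For $\tau\neq\sigma$, the form $f_\tau$ vanishes on $Q_\sigma$. So those
$f_\sigma$ that are nonzero on $Q_\sigma$ are linearly independent. Taking
expectations gives $\binom{2m}{a}\pi/20\leq w$. Summing over $E$, the probability
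in the lemma is at most
\[
 \sum_{\kappa<a\leq m}20w\binom ma\Big/\binom{2m}a
 \leq20w\sum_{a>\kappa}2^{-a}=20w2^{-\kappa}.\qedhere
\]
\end{proof}

Index the rows and columns of $\mathsf M_t(f)$ by words in the basis. Call $f$
\emph{good} if, for every $t$, the $\kappa$-sparse rows span all rows and the
$\kappa$-sparse columns span all columns.

\begin{coro}\label{coro:good}
A $k$-linear form of size at most $w$ is good for a uniformly random basis with
probability at least $1-40(k+1)w2^{-\kappa}$. Two good $k$-linear forms that agree
on all $(2\kappa+1)$-sparse words are equal.
\end{coro}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:sparse} to the row space and the column
space of each $\mathsf M_t(f)$.

For the second, let $f$ and $f'$ be the two forms. We show by induction on $t$
that each word $u$ of length $t$ has the same row as a combination of
$\kappa$-sparse words, with the same coefficients for $f$ and for $f'$. By the
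inductive hypothesis, we may assume that $u$ is a $\kappa$-sparse word followed by
one letter. A suitable relation holds for $f$, since $f$ is good. On the
$\kappa$-sparse columns it involves only $(2\kappa+1)$-sparse words, so there it
holds for $f'$. These columns span, so it holds for $f'$ everywhere. Taking $t=k$
gives $f=f'$.
\end{proof}

\section{Counting groups with equal profiles}\label{sec:count}
Let $G$ be a uniformly random member of a set of $N$ non-isomorphic groups of
order $n=p^\ell$ with one subgroup profile. The number of maximal subgroups
determines $d=d(G)$, so $d$ is constant on the set.

We write $\Ent$ and $\Inf$ for entropy and mutual information to base $p$. If a
random variable $X$ determines $G$, then for every random variable $X'$
\begin{equation}\label{eq:split}
 \log_pN\leq\Inf(G;X')+\Ent(X\mid X').
\end{equation}
We use Shearer's inequality \cite{CGFS} in the following form, which is immediate
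from the chain rule. Let $X$ be a list of random variables, and let
$X^1,\dots,X^m$ be sublists such that each entry of $X$ is missing from at most
$\kappa$ of them. Then
\begin{equation}\label{eq:Shearer}
 \sum_{i=1}^m\Ent(X\mid X^i,Y)\leq\kappa\Ent(X\mid Y).
\end{equation}
Recall also that an $\F_p$-space has at most $4p^{ab}$ subspaces of dimension $a$
and codimension $b$.

\subsection{Subgroup profiles.}

\begin{prop}\label{prop:sub}
We have $\log_pN\leq(d+1)\ell$ and $\log_pN=O(\ell^2/d)$.
\end{prop}
\begin{proof}
Fix a group $M$ that occurs as a maximal subgroup in every member. A member is
determined by a pair in $\Aut(M)\times M$, namely the action and the $p$-th power
of an element $g$ outside that subgroup. Varying the identification with $M$ shows
that $G$ arises from at least $|\Aut M|/|\Aut G|$ pairs: two identifications that
give the same pair differ by an automorphism of $G$ fixing $g$. Since
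$|\Aut G|\leq n^d$, we get $N\leq n^{d+1}$.

For the second bound choose, uniformly at random, generators $v_1,\dots,v_d$ of
$G$ and a numbering of the elements of $\Phi=\Phi(G)$. Let $Y$ be the resulting
multiplication table of $\Phi$. Let $X$ list $Y$, the action of each $v_a$ on
$\Phi$, and the elements $v_a^p$ and $[v_a,v_b]$. Then $X$ determines $G$. Given
$G$ and $Y$, it takes at most $|\Aut\Phi|\,n^d$ values, so
$\Ent(X\mid Y)=O(\ell^2)$. Let $X^i$ omit the entries that involve $v_i$. By
\eqref{eq:Shearer} and symmetry, $\Ent(X\mid X^i)=O(\ell^2/d)$.

The subgroup $M_i=\langle\Phi,v_a:a\neq i\rangle$ is a uniformly random maximal
subgroup, so its isomorphism type is independent of $G$. Given the pair
$(M_i,\Phi)$, the law of $X^i$ does not depend on $G$. The subspace
$\Phi/\Phi(M_i)$ of $M_i/\Phi(M_i)$ has codimension $d-1$. If $e_i$ is its
dimension, we obtain $\Inf(G;X^i)\leq(d-1)\mathbb Ee_i+2$.

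The space $\Phi/\Phi(\Phi)$ is spanned by the elements $v_a^p$, $[v_a,v_b]$ and
$[y,v_a]$ with $y\in\Phi$. Choose a basis from among them. Each basis element
involves at most two of the $v_a$, and those that do not involve $v_i$ lie in
$\Phi(M_i)$. So $\sum_ie_i\leq2\ell$, and $\Inf(G;X^i)=O(\ell)$. Now apply
\eqref{eq:split}.
\end{proof}

\subsection{Both profiles.}
From now on the groups also share their quotient profile. Counting quotients of
order $p^{\ell-1}$ shows that the rank $z$ of $Z=\soc G$ is constant on the set.

Let $F$ now be the free group on $x_1,\dots,x_d$ modulo the term
$\Gamma_{\ell+1}$ of its lower $p$-central series, and let $V=F/\Phi(F)$. The
group $\Aut(F)$ induces all of ${\rm GL}(V)$. By Gasch\"utz's lemma on lifting
generators, it is transitive on the epimorphisms from $F$ onto a given group.

Choose uniformly at random an epimorphism $F\to G$ and an isomorphism
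$Z\to\F_p^z$. Let $R$ be the kernel of the epimorphism, $C$ the preimage of $Z$,
and $\Psi:C\to\F_p^z$ the resulting homomorphism. A map is understood to include
its domain. As $R=\ker\Psi$, the variable $\Psi$ determines $G$. By
Proposition~\ref{prop:sub},
\begin{equation}\label{eq:HPsi}
 \Psi\text{ takes at most }Np^{d\ell+z^2}\leq p^{(2d+1+z)\ell}\text{ values.}
\end{equation}

\begin{prop}\label{prop:bigz}
If $z\geq d$ then $\log_pN=O(\ell)$.
\end{prop}
\begin{proof}
Let $\Psi^i$ consist of $C$ and all coordinates of $\Psi$ but the $i$-th. By
\eqref{eq:Shearer}, \eqref{eq:HPsi} and symmetry,
$\Ent(\Psi\mid\Psi^i)=O(\ell)$.

Let $Z_i\leq Z$ be the $i$-th coordinate axis. It is a uniformly random normal
subgroup of order $p$, so the type of $G/Z_i$ is independent of $G$. By
transitivity, so is the kernel of $F\to G/Z_i$. The variable $\Psi^i$ amounts to
this kernel, the subspace $Z/Z_i$ of $\soc(G/Z_i)$, and a uniformly random basis
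of that subspace. Let $E_i\leq G$ be the preimage of $\soc(G/Z_i)$, and put
$e_i=\log_p|E_i:Z|$. Then $\Inf(G;\Psi^i)\leq z\,\mathbb Ee_i+2$.

An element of $E_1\cdots E_{i-1}\cap E_i$ is central of order dividing $p$ both
modulo $Z_1\cdots Z_{i-1}$ and modulo $Z_i$. So it lies in $Z$. Hence
$\sum_ie_i\leq\ell$, and \eqref{eq:split} finishes the proof.
\end{proof}

For the remaining case let $F_i=\langle x_a:a\neq i\rangle\leq F$, and let $O_i$
be the restriction of $\Psi$ to $C\cap F_i$.

\begin{lemma}\label{lem:little}
If $z\leq d$ then $\Inf(G;O_i)=O(\ell)$.
\end{lemma}
\begin{proof}
Let $v_a$ be the image of $x_a$ in $G$, and let $G_i$ be the image of $F_i$. The
variable $O_i$ amounts to $R\cap F_i$, the subspace $Z\cap G_i$ of $\soc G_i$, and
a uniformly random embedding of that subspace in $\F_p^z$.

If the $v_a$ with $a\neq i$ were independent and uniform in $G$, they would
generate a proper subgroup, and the law of $R\cap F_i$ would depend only on the
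subgroup profile. In fact they are conditioned to be linearly independent modulo
$\Phi(G)$, an event of probability at least $1/2$. So for each $G$ the law of
$R\cap F_i$ is at most twice one fixed probability measure. This gives
$\Inf(G;R\cap F_i)\leq1$.

Put $e_i=\log_p|\soc G_i:Z\cap G_i|$, which is at most $\log_p|C_G(G_i):Z(G)|$.
Specifying $Z\cap G_i$ costs entropy at most
$z\,\mathbb Ee_i+\log_p(\ell+1)+2$. The centralizers
$C_i=C_G(v_{i+1},\dots,v_d)$ form an increasing chain, with $C_G(G_i)\leq C_i$ and
$C_G(G_i)\cap C_{i-1}=Z(G)$. Hence $\sum_ie_i\leq\ell$. By symmetry
$z\,\mathbb Ee_i\leq z\ell/d\leq\ell$.
\end{proof}

\begin{prop}\label{prop:smallz}
If $z\leq d$ and $\ell\geq2$ then $\log_pN=O(\ell\log\ell)$.
\end{prop}
\begin{proof}
Put $w=2\ell+1$, $m=\lfloor d/5\rfloor$ and $\kappa=\lceil6\log_2\ell\rceil+8$. If
$m<8(\log_2w+1)$, then Proposition~\ref{prop:sub} gives the claim. So assume the
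contrary. By \eqref{eq:split} and Lemma~\ref{lem:little}, it suffices to show that
$\Ent(\Psi\mid O_i)=O(\kappa\ell)$ on average over $1\leq i\leq m$.

We reveal $\Psi$ from the bottom of the series $\Gamma_j=\Gamma_j(F)$ upward. Let
$\Psi_j$ be the restriction of $\Psi$ to $C\cap\Gamma_j$. An element
$g\in\Gamma_j$ lies in $C$ exactly when $g^p$ and all $[g,x_a]$ lie in
$\ker\Psi_{j+1}$. So $\Psi_{j+1}$ determines the domain of $\Psi_j$.

Let $A_j=\Gamma_j/\Gamma_{j+1}$. Let $E_j$, $A_j^i$ and $E_j^i$ be the images in
$A_j$ of $C\cap\Gamma_j$, of $F_i\cap\Gamma_j$ and of $C\cap F_i\cap\Gamma_j$. Put
$a_j=\mathbb E\dim A_j/E_j$ and $a_j^i=\mathbb E\dim A_j^i/E_j^i$. Then
\begin{equation}\label{eq:aj}
 \sum_ja_j^i=\mathbb E\log_p|F_i:C\cap F_i|\leq\mathbb E\log_p|F:C|
 =\sum_ja_j\leq\ell .
\end{equation}

\smallskip\noindent\emph{Linearizing one level.}
Fix $j$. Let $\Psi^*$ be a copy of $\Psi$ that has the same $\Psi_{j+1}$ and is
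conditionally independent of $\Psi$ given $\Psi_{j+1}$. Then $\Psi_j-\Psi_j^*$
induces a linear map $E_j\to\F_p^z$. Extend it uniformly at random to
$\eta:A_j\to\F_p^z$. Given $\Psi^*$, the variable $\eta$ determines $\Psi_j$, and
the extension adds entropy $za_j$. Therefore
\begin{align}
 \Ent(\eta\mid\Psi^*)&=\Ent(\Psi_j\mid\Psi_{j+1})+za_j,\label{eq:eta1}\\
 \Ent(\eta\mid\Psi^*,O_i)&=\Ent(\Psi_j\mid\Psi_{j+1},O_i)+za_j.\label{eq:eta2}
\end{align}
Let $\eta^i$ be the restriction of $\eta$ to $A_j^i$. Since $\Psi^*$ and $O_i$
determine $\eta$ on $E_j^i$, we have $\Ent(\eta^i\mid\Psi^*,O_i)\leq za_j^i$. With
\eqref{eq:eta2} this gives
\begin{equation}\label{eq:level}
 \Ent(\Psi_j\mid\Psi_{j+1},O_i)\leq z(a_j^i-a_j)+\Ent(\eta\mid\Psi^*,\eta^i).
\end{equation}

\smallskip\noindent\emph{Sparse words nearly determine $\eta$.}
For $2\leq k\leq j$, each coordinate of $\eta([g_1,\dots,g_k]^{p^{j-k}})$ is a
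$k$-linear form on $V$. There are at most $\ell^2$ of these forms. Put
$\tilde G=F/(R\cap\ker\Psi^*)$, a group of order at most $p^{2\ell}$. Then $\eta$
factors through $\Gamma_j(\tilde G)/\Gamma_{j+1}(\tilde G)$. So each form depends
on its first $t\geq1$ arguments only through the class of $[g_1,\dots,g_t]$ in
$\Gamma_t(\tilde G)/\Gamma_{t+1}(\tilde G)$, and it is linear in that class. Hence
each form has size at most $1+2\ell=w$.

The law of $\eta$ is invariant under $\Aut(F)$, so $x_1,\dots,x_d$ is a uniformly
random basis of $V$ relative to these forms. By Corollary~\ref{coro:good}, they
are all good except with probability at most
$40\ell^2(\ell+1)w2^{-\kappa}\leq\ell^{-2}$.

Let $X$ list the values of $\eta$ on those elements \eqref{eq:words} that involve
at most $2\kappa+1$ of $x_1,\dots,x_m$. This includes all elements with $k=1$. By
Corollary~\ref{coro:good}, at most one $\eta$ whose forms are all good has a given
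$X$. Given $\Psi^*$, the variable $\eta$ takes $p^{O(\ell^2)}$ values, by
\eqref{eq:HPsi}. Fano's inequality gives $\Ent(\eta\mid\Psi^*,X)=O(1)$.

\smallskip\noindent\emph{Summing.}
The entries of $X$ that do not involve $x_i$ are determined by $\eta^i$. So
\eqref{eq:Shearer} and \eqref{eq:eta1} give
\[
 \frac1m\sum_{i=1}^m\Ent(\eta\mid\Psi^*,\eta^i)
 \leq O(1)+\frac{2\kappa+1}m\bigl(\Ent(\Psi_j\mid\Psi_{j+1})+za_j\bigr).
\]
Insert this in \eqref{eq:level} and sum over $1\leq j\leq\ell$. By the chain rule
and \eqref{eq:aj},
\[
 \frac1m\sum_{i=1}^m\Ent(\Psi\mid O_i)
 \leq O(\ell)+\frac{2\kappa+1}m\bigl(\Ent(\Psi)+z\ell\bigr).
\]
Since $z\leq d=O(m)$, \eqref{eq:HPsi} shows that this is $O(\kappa\ell)$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) is Propositions~\ref{prop:bigz} and \ref{prop:smallz}.

For (a), take any large $d$. Theorem~\ref{thm:criterion} and
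Propositions~\ref{prop:lambda} and \ref{prop:classes} give $p^{d^c/(2c)}$
non-isomorphic groups with equal profiles. Their order is $n=p^\ell$, where
$d^{c-2}\leq\ell\leq2d^{c-2}$. So their number is at least $n^{d^2/(4c)}$. As
$c=\Theta(d\log d)$, we have $d^2/c=\Theta(d/\log d)$ and
$\log\ell=\Theta(d\log^2d)$. Hence $d^2/c=\Theta(\log\ell/(\log\log\ell)^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The upper bounds are Proposition~\ref{prop:sub}. For the lower bound we use the
idea of Glauberman and Grabowski \cite{GG}, that subgroups with few generators do
not see a relation of large rank.

Write $\ell=2m^2+2m-e$ with $0\leq e<4m$. Let $P$ be the free group of rank $2m$
modulo $\Gamma_3$. Split $V=P/\Phi(P)$ as $X\oplus Y$ with $\dim X=\dim Y=m$. The
subgroup $\Phi(P)$ is central and elementary abelian of rank $m(2m+1)$, and
$P'=\Lambda^2V$.

The multiplication matrices of $\F_{p^m}$ give a linear map
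$\omega:\F_p^m\to X\wedge Y$ such that $\omega(a)$ has rank $2m$ for all $a\neq0$.
Fix $R_0\leq\Lambda^2X$ of dimension $e$. For each linear map
$\phi:\F_p^m\to\Lambda^2X$ put
\[
 R_\phi=R_0+\{\omega(a)+\phi(a):a\in\F_p^m\}.
\]
Then $|P/R_\phi|=p^\ell$. Every element of $R_\phi-R_0$ has rank $2m$, since its
matrix is block triangular with invertible off-diagonal blocks.

Let $U<V$ be a hyperplane, and let $P_U$ be generated by lifts of a basis of $U$.
The elements of $P_U\cap P'=\Lambda^2U$ have rank less than $2m$, so
$P_U\cap R_\phi=P_U\cap R_0$. Thus the preimage of $U$ in $P/R_\phi$ is the direct
product of $P_U/(P_U\cap R_0)$ with an elementary abelian subgroup of
$\Phi(P)/R_\phi$. The order of that subgroup does not depend on $\phi$. By
Lemma~\ref{lem:local}, all the groups $P/R_\phi$ have one subgroup profile.

There are $p^{m(\binom m2-e)}$ subgroups $R_\phi$. Isomorphisms between the
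quotients lift to $\Aut(P)$, which acts on $P'$ through ${\rm GL}(V)$. So there
are at least $p^{m\binom m2-8m^2}=p^{\Omega(\ell^{3/2})}$ isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The forms and the counting in this proof are Wilson's \cite{Wilson}. What we add
is a central factor that absorbs the $p$-th powers.

Write $\ell=2e+4$ or $\ell=2e+5$, so that $e\geq8$. Accordingly let $A$ be
$C_{p^2}\times C_{p^2}$ or $C_{p^3}\times C_{p^2}$. Put $q=p^e$ and $V=\F_q^2$. For
$\theta$ with $\F_q=\F_p(\theta)$, define an alternating map
$b_\theta:V\times V\to\F_p^2$ by
\[
 b_\theta(u,v)=\bigl(\Tr\det(u,v),\ \Tr(\theta\det(u,v))\bigr).
\]
This is the commutator map of a quotient of order $p^{2e+2}$ of the Heisenberg
group over $\F_q$. Let $G_\theta$ be the central product of that quotient with $A$,
identifying $\F_p^2$ with $\soc A$. Then $|G_\theta|=p^\ell$, $Z(G_\theta)=A$ and
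$G_\theta/A=V$.

All $p$-th powers in $G_\theta$ lie in $A^p$, so every nonzero vector of $V$ lifts
to an element of order $p$. Hence the preimage of a subspace $U\leq V$ is
determined, as an extension of $A$, by the isometry class of $b_\theta|_U$.

The group ${\rm SL}_2(q)$ preserves $b_\theta$ and is transitive on the
$\F_p$-hyperplanes of $V$. Let $(y_j)$ be the basis of $\F_q$ that is trace-dual
to $1,\theta,\dots,\theta^{e-1}$. One hyperplane has the basis $(\theta^i,0)$,
$(0,y_j)$ with $0\leq i\leq e-2$ and $0\leq j\leq e-1$. On it,
$b_\theta((\theta^i,0),(0,y_j))=(\delta_{ij},\delta_{i+1,j})$, and each half of
the basis spans a totally isotropic subspace. So the preimages of all hyperplanes,
for all $\theta$, are isomorphic extensions of $A$.

A subgroup whose image in $V$ has dimension $t<2e$ lies in a positive number of
these preimages, and that number depends only on $t$. By double counting, the
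number of such subgroups of a given isomorphism type does not depend on $\theta$.
So the $(2e-1)$-profiles agree, and $2e-1\geq\ell-6$.

Finally, the determinant of the pencil of forms $b_\theta$ is a nonzero multiple
of $\prod_\sigma(x+\theta^\sigma y)^2$, where $\sigma$ runs over
${\rm Gal}(\F_q/\F_p)$. So the isomorphism type of $G_\theta$ determines the orbit
of $\theta$ under ${\rm PGL}_2(p)\times{\rm Gal}(\F_q/\F_p)$. There are at least
$p^e/2$ choices of $\theta$, and each orbit has fewer than $ep^3$ elements. As
$e\geq8$, there are at least two isomorphism types.

For the last assertion take $p=2$ and $\ell=\lfloor\log_2n\rfloor$, and note that
every group of order at most $n$ is $\ell$-generated.
\end{proof}

\end{document}
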